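\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\uo}{\underline\omega}
\newcommand{\uph}{\underline\varphi}
\newcommand{\rmax}{\widetilde{\max}}
\title{The Poincar\'e type J-equation without asymptotic conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $D$ be a smooth divisor in a compact K\"ahler manifold $X$, and let $\chi$ be an arbitrary Poincar\'e type metric on $X\setminus D$. We prove that the J-equation for $\chi$ has a Poincar\'e type solution if and only if the Lejmi--Sz\'ekelyhidi inequalities hold on $X$ and on each component of $D$. No asymptotic behaviour of $\chi$ or of a subsolution is assumed. We also prove that when $D$ has crossings, solvability is not determined by the K\"ahler classes: an arbitrarily small change of $\chi$ in its class can destroy it.
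\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The J-equation comes from Donaldson's work on moment maps \cite{D} and X.~Chen's work on the K-energy \cite{C}. Chen and Xu \cite{CX} recently studied it for the Poincar\'e type metrics of Auvray \cite{A1}. Their existence criterion, extended to Hessian quotient equations by Zhang \cite{Z}, asks for a subsolution which already solves the equation asymptotically along the divisor. A Poincar\'e type metric need not have any limit along the divisor, so checking this hypothesis amounts to solving the equation at infinity. We ask whether it can be replaced by a condition on cohomology classes.

\subsection{The J-equation}
Let $X$ be a compact connected K\"ahler manifold of dimension $n\ge2$, with K\"ahler forms $\omega_X\in\alpha$ and $\chi_X\in\beta$. For an irreducible subvariety $V$ of dimension $p$, put
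\[
\mu(V)=p\,\frac{\beta\cdot\alpha^{p-1}\cdot V}{\alpha^p\cdot V},\qquad \mu(\mathrm{point})=0,\qquad c=\mu(X).
\]
The J-equation is
\begin{equation}\label{J}
\tr_\omega\chi=c .
\end{equation}
A connected compact submanifold $Y\subseteq X$ is \emph{J-stable} if $\mu(V)<\mu(Y)$ for all irreducible $V\subsetneq Y$.

For smooth forms on $X$, Song and Weinkove \cite{SW} showed that \eqref{J} is solvable exactly when there is a \emph{strict subsolution}. This is a metric $\omega$ in the given class with
\begin{equation}\label{cone}
c\,\omega^{n-1}\ge(1+\delta)(n-1)\chi\wedge\omega^{n-2}\quad\text{for some }\delta>0 .
\end{equation}
Collins and Sz\'ekelyhidi \cite{CS} proved that solvability depends only on $\alpha$ and $\beta$. Lejmi and Sz\'ekelyhidi \cite{LS} conjectured that it is equivalent to J-stability. This was proved by G.~Chen \cite{GC} in a uniform version, by Datar--Pingali \cite{DaP} for projective manifolds, and by Song \cite{S} in general.

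\subsection{Poincar\'e type K\"ahler metrics}
Let $D=\sum D_i$ be a simple normal crossing divisor and $M=X\setminus D$. We write $dd^c=\sqrt{-1}\partial\bar\partial$ and $df\wedge d^cf=\sqrt{-1}\partial f\wedge\bar\partial f$. For defining sections $s_i$ of small norm, set
\[
x_i=-\log|s_i|^2,\qquad t_i=\log x_i,\qquad \gamma_i=dt_i\wedge d^ct_i,\qquad \theta_i=dd^cx_i .
\]
Then $\theta_i$ extends to a smooth form in $2\pi c_1(D_i)$, and $-dd^ct_i=\gamma_i-\theta_i/x_i$. The space $\PM_\alpha$ consists of the K\"ahler forms $\omega_X+dd^c\varphi$ on $M$ which are uniformly equivalent to $\omega_X+\sum\gamma_i$, and for which $d\varphi$ is bounded together with all its derivatives.

Fix $\chi=\chi_X+dd^c\psi\in\PM_\beta$. By \cite[Theorem 1.1]{CX}, equation \eqref{J} has a solution in $\PM_\alpha$ if and only if some $\omega\in\PM_\alpha$ satisfies both \eqref{cone} and
\begin{equation}\label{asym}
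\tr_\omega\chi=c+O\Big(\prod x_i^{-\eta}\Big)\quad\text{for some }\eta>0 .
\end{equation}

\subsection{Main results}
\begin{thm}\label{A}
Let $D$ be smooth, and let $\chi=\chi_X+dd^c\psi\in\PM_\beta$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item[(i)] Equation \eqref{J} has a solution in $\PM_\alpha$.
\item[(ii)] There is a strict subsolution $\omega_X+dd^c\uph\in\PM_\alpha$ such that $(c-\mu(D_i))\uph-\psi$ is bounded near $D_i$ for each $i$.
\item[(iii)] $X$ and all the components $D_i$ are J-stable.
\end{enumerate}
The solution is unique. In particular, solvability depends only on $\alpha$ and $\beta$.
\end{thm}

On a surface, (iii) is equivalent to Donaldson's condition that $c\alpha-\beta$ be K\"ahler. Under this condition \cite[Theorem 1.2]{CX} gives a solution for a suitably chosen $\chi$, while Theorem \ref{A} gives one for every $\chi$. When $\chi$ is asymptotic to a product, the necessity of the condition on $D_i$ also follows from \cite[Theorem 1.3]{CX}.

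One would like Theorem \ref{A} to extend to all normal crossing divisors, with stability required on every stratum. This is false. Put $\chi_0=\chi_X-dd^c\sum t_i$, with the $|s_i|$ sufficiently small.

\begin{thm}\label{B}
Let $\Sigma$ be a connected component of $D_1\cap D_2$ meeting no other component of $D$. Suppose that $X$, $D_1$ and $\Sigma$ are J-stable and that
\begin{equation}\label{unbal}
2\mu(D_1)\ne\mu(X)+\mu(\Sigma).
\end{equation}
Then there is a function $\psi_1$, with all derivatives of positive order bounded, such that for all small $\delta>0$ the metric $\chi_0+\delta\,dd^c\psi_1\in\PM_\beta$ admits a strict subsolution in $\PM_\alpha$ but no solution in $\PM_\alpha$.
\end{thm}

For example, let $X=(\mathbb P^1)^n$, $D_1=\{z_1=0\}$, $D_2=\{z_2=0\}$, and let $\alpha,\beta$ have degrees $a_k,b_k$ on the factors. All strata are J-stable, and \eqref{unbal} means $b_1/a_1\ne b_2/a_2$. For product data $\chi_0=\sum\chi_k$ is a sum of metrics on the factors, and $\sum(a_k/b_k)\chi_k$ solves \eqref{J}. So in every dimension $n\ge2$, solvability at a crossing is neither a cohomological condition nor an open one. Some hypothesis such as \eqref{unbal} is needed, since $\omega=\chi$ is a solution when $\alpha=\beta$. We do not settle the general case of equality in \eqref{unbal}.

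\subsection{Key ingredients}
The main step is to find a subsolution for an arbitrary $\chi$ on the model $\HH\times D_i$ of the cusp. Its potential must have the correct slope in $t$. This is a global problem on a noncompact space, and we solve it in three steps.
\begin{enumerate}
\item A flow produces subsolutions whose \emph{averages} over $D_i$ have the correct slope. They may be very negative on small sets.
\item Translating them in $t$ gives an invariant measure. For a typical limit, recurrence confines the bad set to a neighbourhood of one fixed subvariety.
\item Near that subvariety we use induction on the dimension. Superadditivity then gives a subsolution with uniform bounds.
\end{enumerate}
The operator $F_\epsilon$ below and the use of its flow come from \cite{CS}. The regularization and gluing arguments adapt those of \cite{BK,CS,DP,GC}. The passage to uniform bounds is modelled on semi-uniform ergodic theorems \cite{Sch}. Integration against the weight $e^t$ goes back to \cite{A2} and is used in \cite[Section 7]{CX}.

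For Theorem \ref{B} we rescale a solution near $\Sigma$ and obtain a Lipschitz solution of a Hamilton--Jacobi equation. We choose $\psi_1$ so that no such solution exists.

\subsection{Organization}
Sections 2 and 3 contain preliminaries. Section 4 constructs subsolutions on the model. Sections 5 and 6 carry out a continuity method. Theorem \ref{A} is proved in Section 7 and Theorem \ref{B} in Section 8.

\section{Background knowledge}

\subsection{Conventions}
Poincar\'e type metrics are complete and have finite volume. They have \emph{bounded geometry} in the sense of quasi coordinates: each point is the centre of a local biholomorphism from a fixed ball, in which the metric is uniformly equivalent to the Euclidean one and has uniformly bounded derivatives. The spaces $C_b^{k,a}$ and $C_b^\infty$ are defined by uniform bounds in these charts. We use Gaffney's Stokes theorem and the Poincar\'e inequality on $M$; see \cite{A1} and \cite[Section 2]{CX}.

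Let $\omega,\chi$ be positive forms in dimension $n$, and let $\nu_1,\dots,\nu_n$ be the eigenvalues of $\chi$ relative to $\omega$. Put
\[
P_\chi(\omega)=\sum\nu_j-\min\nu_j,\qquad F_\epsilon(\omega)=\sum\nu_j-\epsilon\prod\nu_j .
\]
Thus $P$ is the largest trace of $\chi$ relative to $\omega$ on a hyperplane, and \eqref{cone} says that $\sup P<c$. The letter $Q$ denotes either $\tr_\omega\chi$ or $P$. An inequality $Q\le c$ always includes $\omega>0$; for $n\ge2$ it implies $\omega\ge\chi/c$.

Since $Q$ is convex and nonincreasing in $\omega$, upper bounds for $Q$ are preserved by the regularized maximum $\rmax$ of potentials \cite[I.5.18]{De}. Unless stated otherwise, $\rmax$ exceeds $\max$ by at most $1$ and ignores arguments which are at least $2$ below the largest.

\subsection{Results from the compact case}
Let $Y^m$ be compact and connected, with K\"ahler forms $\omega_Y,\chi_Y$. We use the following facts.
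\begin{enumerate}
\item[(C1)] $Y$ is J-stable if and only if $\tr_\omega\chi_Y=\mu(Y)$ has a solution in $[\omega_Y]$ \cite{S}.
\item[(C2)] If $\tr_{\omega_Y}\chi_Y<c'$, then for every K\"ahler form $\chi'\in[\chi_Y]$ there is $\omega'\in[\omega_Y]$ with $\tr_{\omega'}\chi'\le c'$. This follows from \cite[Theorem 1.11]{GC}, which solves $\tr_{\omega'}\chi'+f\chi'^m/\omega'^m=c'$ with a constant $f>0$.
\item[(C3)] Let $\mathcal J$ be the functional with differential $m\chi_Y\wedge\omega_\varphi^{m-1}-\mu(Y)\omega_\varphi^m$. If $Y$ is J-stable, then $\mathcal J(\varphi)\ge\delta\int(-\varphi)\omega_\varphi^m-C$ for some $\delta>0$ and all K\"ahler potentials with $\sup\varphi=0$; see \cite{CS} and \cite[Theorem 1.1]{GC}.
\item[(C4)] Suppose that an $\omega_Y$-psh function $\phi_0$ has Lelong numbers $<\nu$ on a compact set. Then $\sup_{B(y,r)}\phi\ge\nu\log r-C$ for all $y$ in that set, all $r\le1$, and all $\omega_Y$-psh $\phi$ which are $L^1$-close to $\phi_0$.
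\end{enumerate}
For (C4), recall that the means of a psh function over balls are convex in $\log r$. A chord of slope $<\nu$ persists under small changes of $\phi$ and $y$, and it bounds the slope at all smaller radii.

\subsection{The model cylinder}\label{model}
Let $\HH$ be the half plane with coordinate $x+\sqrt{-1}\vartheta$, $x>0$. Put $t=\log x$ and $\gamma=-dd^ct=dt\wedge d^ct$. Functions on $\HH\times Y$ are always independent of $\vartheta$, so they are functions on $\R\times Y$. Translations in $t$ are induced by isometries of $\gamma$, and $x$ is pluriharmonic. We write $\bar f(t)$ for the average of $f(t,\cdot)$ with respect to $\omega_Y^m$. We often use that
\begin{equation}\label{mono}
\text{a convex function of $x$ which is $O(t)$ as $t\to\infty$ is nonincreasing.}
\end{equation}
Call $\psi$ \emph{admissible} if $d\psi\in C_b^\infty$ and $\chi_Y+dd^c\psi\ge C^{-1}(\chi_Y+\gamma)$.

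Let $\omega=\omega_Y+dd^c\varphi$ and $\chi=\chi_Y+dd^c\psi$, with $d\varphi,d\psi\in C_b^\infty$. Let $\pi_*$ denote integration along a $p$-dimensional subvariety $V\subseteq Y$. For closed $\Xi$ we have $\pi_*(dd^cf\wedge\Xi)=dd^c\pi_*(f\Xi)$. Since $\varphi-\bar\varphi$ and $\psi-\bar\psi$ are bounded, we may replace $\varphi,\psi$ by their averages at the cost of a bounded potential. This gives, for any constant $c'$,
\begin{equation}\label{push}
\begin{split}
&\pi_*\big(c'\omega^{p+1}-(p+1)\chi\wedge\omega^p\big)\\
&\qquad=(p+1)\Big(\int_V\omega_Y^p\Big)\,dd^c\big[(c'-\mu(V))\bar\varphi-\bar\psi+O(1)\big].
\end{split}
\end{equation}
Similarly $\pi_*\chi^{p+1}=(p+1)(\int_V\chi_Y^p)\,dd^c[\bar\psi+O(1)]$.

Now let $D$ be smooth and $Y=D_i$. The end of $M$ along $Y$ is a circle bundle $q$ over $[t_0,\infty)\times Y$ with the following properties (\cite{A2}, \cite[Section 2.5]{CX}). If $df\in C_b^\infty(M)$, then $f=q^*f_0+O(e^{-t})$ with all derivatives, where $f_0$ is the mean over the circles. Moreover, if $Y=\{z_n=0\}$ locally and we use $x+\sqrt{-1}\vartheta=-2\log z_n$, then for any $f_0$ with $df_0\in C^\infty_b$,
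\[
\omega_X+dd^cq^*f_0=\omega_X|_Y+dd^cf_0+O(e^{-t}).
\]
The same holds for $\chi_X$. So, for large $t$, uniformly strict bounds for $P$ pass between $M$ and the model.

For large $t$, the function $\psi_0$ agrees with an admissible function. To see this, cut $\psi_0$ off on $[t_0,t_0+1]$; the restrictions to the slices remain K\"ahler. Then add a function $g(t)$ which vanishes for $t\ge t_0+2$, with $dd^cg=(g''-g')\gamma\ge0$ equal to a large constant multiple of $\gamma$ for $t\le t_0+1$.

\subsection{A flux formula}
Here $D$ may have crossings. Fix $i$ and a smooth concave function $\eta$ with $\eta(x)=x$ on $[0,1]$, $\eta''<0$ on $(1,2)$, and $\eta$ constant on $[2,\infty)$. For large $\ell$ put $\eta_\ell=\ell\eta(x_i/\ell)$. Then
\[
dd^c\eta_\ell=\eta'(x_i/\ell)\theta_i-\sigma_\ell ,
\]
where $0\le\sigma_\ell\le C\ell\gamma_i$ is supported in the shell $A_\ell=\{\ell\le x_i\le2\ell\}$. This shell has volume comparable to $1/\ell$. If $df\in C_b^\infty$ and $\Xi$ is a bounded closed $(n-1,n-1)$-form, then
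\begin{equation}\label{flux0}
\int_M\eta_\ell\,dd^cf\wedge\Xi=\int_Mf\eta'\theta_i\wedge\Xi-\int_Mf\sigma_\ell\wedge\Xi .
\end{equation}

\begin{lem}\label{flux}
Let $\omega=\omega_X+dd^c\varphi\in\PM_\alpha$. Choose points $y_\ell\in A_\ell$ at which the $t_j$, $j\neq i$, stay bounded. Then $-\varphi(y_\ell)$ and $-\psi(y_\ell)$ are comparable to $\log\ell$, and
\[
\int_M\eta_\ell\,(c\,\omega^n-n\chi\wedge\omega^{n-1})
=-2\pi n(\alpha^{n-1}\cdot D_i)\big[(c-\mu(D_i))\varphi-\psi\big](y_\ell)+O(1).
\]
\end{lem}
\begin{proof}
Taking $f=1$ in \eqref{flux0} gives $\int\sigma_\ell\wedge\Xi=\int\theta_i\wedge\Xi+O(1/\ell)$. On $A_\ell$ we have $|f-f(y_\ell)|\le C(1+\sum_{j\ne i}t_j)$, and this bound has integral $O(1/\ell)$ over $A_\ell$. Also $f$ is integrable and $f(y_\ell)=O(\log\ell)$. So \eqref{flux0} equals $-f(y_\ell)\int\theta_i\wedge\Xi+O(1)$.

The form in the statement differs from $c\,\omega_X^n-n\chi_X\wedge\omega_X^{n-1}$ by $dd^c\varphi\wedge\Xi-n\,dd^c\psi\wedge\omega^{n-1}$, where $\Xi$ has class $n(c\alpha^{n-1}-(n-1)\beta\alpha^{n-2})$. Since $x_i$ is integrable for smooth volume forms, the formula follows. The same computation applies to $\int\eta_\ell\omega^n$ and $\int\eta_\ell\chi^n$. Both are comparable to $\log\ell$, which gives the first assertion.
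\end{proof}

\section{A flow and a regularization lemma}
In this section $(N,\chi)$ is a K\"ahler manifold of bounded geometry and dimension $n\ge2$.

\begin{lem}\label{flow}
Let $\omega_0\in C_b^\infty$ be a K\"ahler form with $\tr_{\omega_0}\chi\le B-\delta$, where $\delta>0$. Let $0\le\zeta\in C_b^\infty$ and $0\le\epsilon\le(n+1)^{-1}(2B)^{1-n}$. Then
\[
\partial_\tau w=B-F_\epsilon(\omega)-\zeta w,\qquad\omega=\omega_0+dd^cw,\qquad w|_{\tau=0}=0
\]
has a solution in $C_b^\infty$ for all $\tau\ge0$. It satisfies
\[
\tr_\omega\chi\le2B,\qquad P_\chi(\omega)\le F_\epsilon(\omega)\le B,\qquad 0\le\tau\,\partial_\tau w\le Bw/\delta .
\]
\end{lem}
\begin{proof}
On the convex set $\{\tr_\omega\chi\le2B\}$ we have $\epsilon\prod\nu_j\le\min\nu_j/(n+1)$. So there $F_\epsilon\ge P$ and $F_\epsilon\ge\frac56\tr_\omega\chi$, and the linearization $L$ of $-F_\epsilon$ is elliptic. For a variation $\xi$ of $\omega$, measured by $\omega$, the second variation of $\sum\nu_j$ is at least $2\min\nu_j\,|\xi|^2$. That of $\prod\nu_j$ is at most $(n+1)\prod\nu_j\,|\xi|^2$. Hence $F_\epsilon$ is convex on this set.

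A solution exists for a short time. Since $(\partial_\tau-L+\zeta)\partial_\tau w=0$, the maximum principle gives $0\le\partial_\tau w\le B$. Thus $w\ge0$ and $F_\epsilon\le B$. By continuity, $\tr_\omega\chi\le\frac65B$ throughout. Convexity gives
\[
(\partial_\tau-L+\zeta)w\ge B-F_\epsilon(\omega_0)\ge\delta,
\qquad\text{while}\qquad(\partial_\tau-L+\zeta)(\tau\partial_\tau w)\le B .
\]
This proves $\tau\partial_\tau w\le Bw/\delta$.

Apply $\Delta_\chi$ to the equation in normal coordinates for $\chi$. Convexity and the identity $\partial_k\partial_{\bar k}\omega_{i\bar j}=\partial_i\partial_{\bar j}\omega_{k\bar k}$ give
\[
(\partial_\tau-L)\tr_\chi\omega\le C(1+\tr_\chi\omega)-\Delta_\chi(\zeta w).
\]
We have $|\nabla w|\le C\sup(|w|+|\Delta_\chi w|)$. So the maximum principle and Gronwall's inequality bound $\tr_\chi\omega$ on finite time intervals. The Krylov--Safonov, Evans--Krylov \cite{TWWY} and Schauder estimates in quasi coordinates then bound all derivatives, and the flow continues.
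\end{proof}

Following \cite{GC}, a closed positive $(1,1)$-current satisfies $Q_\chi\le c$ \emph{weakly} if, in every chart and for every constant form $0<\chi'\le\chi$, its mollifications satisfy $Q_{\chi'}\le c$. This condition is closed under weak limits, even if $\chi$ varies and converges locally uniformly. By Jensen's inequality it holds for a weak limit of K\"ahler forms $\omega_k$ with $(Q(\omega_k)-c)^+\to0$ in $L^1_{loc}$.

Write $u^r(y)$ for the supremum of $u$ on the closed $\chi$-ball of radius $r$ about $y$.

\begin{lem}\label{reg}
Let $\theta\in C_b^\infty$ be a closed real $(1,1)$-form and let $c<c'$. There are $\nu_0,r_0>0$ with the following property. Suppose that $Q_\chi(\theta+dd^cu)\le c$ weakly, that $r<r_0$, and that
\[
u^1-u^r\le\nu_0|\log r|\quad\text{on a compact set }\mathcal K .
\]
Then there is a smooth function $\tilde u$ near $\mathcal K$ with $Q_\chi(\theta+dd^c\tilde u)<c'$, and $u^r-1\le\tilde u\le u^{r/2}+1$ on $\mathcal K$. The constants $\nu_0,r_0$ do not depend on $u$ or $\mathcal K$.
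\end{lem}
\begin{proof}
Take finitely many quasi coordinates $\Phi_j:B_{3\rho}\to N$ such that the sets $\Phi_j(B_{\rho/2})$ cover $\mathcal K$ and each $\Phi_j^*\chi$ is close to the Euclidean form. Write $\Phi_j^*\theta=dd^cg_j$ with $g_j$ uniformly Lipschitz, and put $v_j=g_j+\Phi_j^*u$. For a standard mollifier $\varrho_r$ set
\[
u_j=v_j*\varrho_r-g_j-\delta|z|^2 .
\]
If $\rho$ and $\delta$ are small, independently of $u$ and $\mathcal K$, then $Q_\chi(\theta+dd^cu_j)<c'$.

Let $|z|\le\rho$ and $y=\Phi_j(z)\in\mathcal K$. The function $S(s)=\sup_{B(z,s)}v_j$ is convex in $\log s$, and
\[
S(r/4)-Cr\le g_j(z)+u^{r/2}(y)\le g_j(z)+u^r(y)\le S(2r)+Cr .
\]
So $S(\rho)-S(2r)\le\nu_0|\log r|+C$. By convexity, $S(2r)-S(r/4)\le5\nu_0$ for small $r$. The submean inequality at a maximum point of $v_j$ on $\overline{B(z,r/4)}$ then gives $0\le S(2r)-v_j*\varrho_r(z)\le C\nu_0$. Hence $u_j(z)+\delta|z|^2$, $u^{r/2}(y)$ and $u^r(y)$ agree up to $C(\nu_0+r)$.

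Make this error less than $\delta\rho^2/10$. Then every value $u_j(z)$ with $|z|=\rho$ lies at least $\delta\rho^2/2$ below some value $u_k(z')$ with $|z'|\le\rho/2$ and $\Phi_k(z')=y$. Let $\tilde u(y)$ be the regularized maximum, with a parameter much smaller than $\delta\rho^2$, of all $u_j(z)$ with $|z|<\rho$ and $\Phi_j(z)=y$. It is smooth near $\mathcal K$ and has the required properties.
\end{proof}

On $\HH\times Y$ we apply this lemma to the quotient by $\vartheta\mapsto\vartheta+1$ and then average over $\vartheta$.

\section{Subsolutions on the model cylinder}
In this section $Y^m$ is any compact connected K\"ahler manifold, $n=m+1$, and $c,\kappa$ are arbitrary positive constants.

\begin{prop}\label{cyl}
Let $\psi$ be admissible and $\chi=\chi_Y+dd^c\psi$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\tr_{\omega_Y}\chi_Y<c-1/\kappa$, and $Q$ is the trace;
\item[(b)] $m\ge1$, $\tr_{\omega_Y}\chi_Y\le c-1/\kappa$, and $Q=P$.
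\end{enumerate}
Then there is $u\in C_b^\infty(\R\times Y)$ with $\sup Q_\chi\big(\omega_Y+dd^c(\kappa\psi+u)\big)<c$.
\end{prop}

For $m=0$ take $u=0$. Let $m\ge1$, and assume that (a) is known in lower dimensions.

\subsection{A steep subsolution}
Put $\epsilon=0$ in case (a), and $\epsilon=(n+1)^{-1}(2c)^{1-n}$ in case (b). Let $\mu=\mu(Y)$, $\mathrm v=\int_Y\omega_Y^m$ and $\epsilon'=\epsilon\int_Y\chi_Y^m/\mathrm v$. In either case we can fix $c_1<c_2<c$ such that
\begin{equation}\label{const}
\tr_{\omega_Y}\chi_Y<c_1,\qquad P_{\chi_Y}(\omega_Y)<c_1-1/\kappa,\qquad\kappa(c_1-\mu)\ge1-\epsilon' .
\end{equation}

Normalize potentials by $\bar\psi(0)=0$. Let $\mathsf S$ be translation by $1$ in $t$, followed by this normalization. Let $\mathcal A$ be the $C^\infty_{loc}$ closure of the orbit of the given potential under $\mathsf S^{\pm1}$. It is compact, and its elements are admissible with the same constants. From now on $\psi$ denotes any element of $\mathcal A$, and $\chi=\chi_Y+dd^c\psi$.

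The restrictions $\chi_t=\chi|_{\{t\}\times Y}$ form a compact set of K\"ahler forms in $C^\infty(Y)$. By (C2), this set has a finite open cover with potentials $\phi_j$ such that $\tr_{\omega_Y+dd^c\phi_j}\chi_t\le c'$ on the $j$-th set, for a fixed $c'<c_1$. Take a subordinate partition of unity $\rho_j$, made of smooth functions of squared $L^2$ distances. Put
\[
\uph=\sum_j\rho_j(\chi_t)\phi_j+\kappa\bar\psi(t)-Kt,\qquad\uo=\omega_Y+dd^c\uph .
\]
As $K\to\infty$, the trace $\tr_{\uo}\chi$ converges uniformly to the trace on the slices, which is at most $c'$ by convexity. Fix $K>1$ so that $\sup\tr_{\uo}\chi<c_1$, uniformly over $\mathcal A$. The form $\uo$ depends continuously on $\psi$ and commutes with $\mathsf S$. Also
\[
\uph=\kappa\psi-Kt+O(1).
\]
Our task is to remove the term $-Kt$.

\subsection{Subsolutions near a subvariety}
\begin{lem}\label{nearZ}
For every proper analytic subset $Z\subset Y$ there are a neighbourhood $U$ of $Z$ and a bounded smooth function $v$ on $\R\times U$ such that $\omega=\omega_Y+dd^c(\kappa\psi+v)$ satisfies $\tr_\omega\chi\le c_1$.
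\end{lem}
\begin{proof}
We use induction on $p=\dim Z$, the empty set being trivial. Let $Z'$ be the union of the singular locus of $Z$ and its components of dimension $<p$. Take blow-ups $\varpi:\tilde Y\to Y$ with smooth centres over $Z'$, such that the strict transform $\tilde Z$ of the $p$-dimensional part is smooth.

There are a K\"ahler form $\tilde\omega$ on $\tilde Y$ and $\phi\in C^\infty(Y\setminus Z')$, tending to $-\infty$ along $Z'$, with $\omega_Y+dd^c\phi\ge\tilde\omega$ off $Z'$. Indeed, take a suitable positive combination of the functions $\log|s_E|^2$ for the exceptional divisors $E$, and add a small multiple of a quasi-psh function with poles on $Z'$; see \cite[Lemmas 2.1 and 3.5]{DP}.

For small $\delta>0$ put $\omega'=(1-\delta)\varpi^*\omega_Y+\delta\tilde\omega$ and $\chi'=\varpi^*\chi_Y+\delta^2\tilde\omega$. On $\tilde Z$,
\[
\tr_{\omega'}\chi'\le(1-\delta)^{-1}\max P_{\chi_Y}(\omega_Y)+p\delta<c_1-1/\kappa ,
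\]
and $\varpi^*\psi$ is admissible for $\chi'$. Part (a) in dimension $p$, with the constant $c_1$, gives $u'\in C_b^\infty(\R\times\tilde Z)$. Extend $u'$ to $\R\times\tilde Y$ with bounded derivatives.

Let $d$ be the distance to $\tilde Z$. As $A\to\infty$, the trace of $\chi'+dd^c\psi$ relative to $\omega'+dd^c(\kappa\psi+u'+Ad^2)$ at points of $\HH\times\tilde Z$ converges uniformly to the trace of the restrictions. So for a large $A$ it is less than $c_1$ on $\HH\times\tilde W$, for some neighbourhood $\tilde W$ of $\tilde Z$. Hence
\[
v'=u'+Ad^2+\delta\phi
\]
satisfies the required inequality over $W=\varpi(\tilde W)\setminus Z'$. It is bounded away from $Z'$, and it tends to $-\infty$ along $Z'$ uniformly in $t$.

Let $(U',v'')$ be the data for $Z'$, and let $Z'\subset U''\Subset U'$ with $U''$ open. Choose $A'$ so that $v'>v''-A'+2$ over $W\cap\partial U''$. Define $v=v'$ over $W\setminus U''$ and $v=\rmax(v',v''-A')$ over $W\cap U''$. Near $Z'$ this equals $v''-A'$, so it extends to a neighbourhood of $Z$.
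\end{proof}

\subsection{Subsolutions with the correct average}
\begin{lem}\label{bulk}
For every $\psi\in\mathcal A$ and $T\ge1$ there is a smooth function $\varphi$, nonincreasing in $t$, with $Q_\chi(\omega_Y+dd^c\varphi)\le c_1$ and
\[
|\bar\varphi(t)|\le C(1+|t|),\qquad\bar\varphi(T)\ge\kappa\bar\psi(T)-C .
\]
The constant $C$ does not depend on $\psi$ or $T$.
\end{lem}
\begin{proof}
Run the flow of Lemma \ref{flow} from $\uo$, with $B=c_1$ and a cutoff $\zeta(t)$ equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. Put $\varphi=\uph+w$ and $\omega=\uo+dd^cw$. Then $Q\le F_\epsilon\le c_1$. For $t\le0$ the equation gives $w\le c_1$. By \eqref{mono}, $\partial_t\varphi\le0$. Hence, uniformly in $\tau$,
\begin{equation}\label{wbd}
0\le w\le C(1+t^+),\qquad0\le\partial_\tau w\le C(1+t^+)/\tau .
\end{equation}

Let $\mathcal D(\omega)=c_1\omega^n-n\chi\wedge\omega^m+\epsilon\chi^n$. For $t\ge1$ this equals $(\partial_\tau w)\omega^n$. We have $\mathcal D(\omega)-\mathcal D(\uo)=dd^cw\wedge\Theta$, where
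\[
\Theta=n\int_0^1\big(c_1\omega_s^m-m\chi\wedge\omega_s^{m-1}\big)ds,\qquad\omega_s=\uo+s\,dd^cw .
\]
Since $P(\omega_s)\le c_1$, the restriction of $\Theta$ to each slice is a nonnegative measure. Its mass is $n\mathrm v(c_1-\mu)$. Integrating along $Y$ and using \eqref{push}, we get $\pi_*\mathcal D(\omega)=dd^cG$ with $G=\pi_*(w\Theta)+\underline G$ and
\[
\underline G=n\mathrm v\big[-(c_1-\mu)Kt+\big(\kappa(c_1-\mu)-1+\epsilon'\big)\bar\psi\big]+O(1).
\]

In the same way $\pi_*\omega^n=dd^cE$, where $E$ is convex in $x$. By \eqref{wbd}, $|E|\le C(1+t)$ for $t\ge0$, uniformly in $\tau$. So $|E_x|\le Ct/x$ for $t\ge1$, and $\int_{t\ge1}tE_{xx}\,dx\le C$. For $t\ge1$ we have $0\le G_{xx}\le C\tau^{-1}tE_{xx}$ and $G=O(t)$. Therefore $|G_x|\le C/\tau$ there. Taking $\tau=e^T$ gives
\[
G|_{t=T}\ge G|_{t=1}-C\ge-C .
\]

Now $\bar\psi(T)\le0$ by \eqref{mono}. So \eqref{const} gives $\underline G|_{t=T}\le-n\mathrm v(c_1-\mu)KT+C$, and hence $\max_Yw(T,\cdot)\ge KT-C$. Thus $\max_Y\varphi(T,\cdot)\ge\kappa\bar\psi(T)-C$. Since $\varphi(T,\cdot)$ is $\omega_Y$-psh, its maximum exceeds its average by at most a uniform constant.
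\end{proof}

\subsection{Profiles and recurrence}
Let $R$ be a positive integer. A \emph{profile of length $R$ and height $k$} for $\psi$ is a smooth function $w$ with
\[
w=0\ \text{ for }t\le0,\qquad w=k\ \text{ for }t\ge R,\qquad Q_\chi(\uo+dd^cw)<c_2 .
\]
Let $h_\psi(R)$ be the supremum of the heights. The zero function is a profile, and $\uph+w$ is nonincreasing in $t$ by \eqref{mono}. So $0\le h_\psi(R)\le CR$. A profile for $\psi$ is a profile for all nearby elements of $\mathcal A$, so $h_\psi(R)$ is lower semicontinuous in $\psi$. Concatenation gives
\begin{equation}\label{super}
h_\psi(R+R')\ge h_\psi(R)+h_{\mathsf S^R\psi}(R').
\end{equation}
By Fekete's lemma the limit $\Lambda=\lim_{R\to\infty}R^{-1}\inf_{\mathcal A}h_\psi(R)$ exists. We shall prove that $\Lambda\ge K$.

Let $\mathcal B$ be the set of pairs $(\psi,\varphi)$, where $\psi\in\mathcal A$ and $\varphi$ is an $\omega_Y$-psh function on $\HH\times Y$ such that
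\[
\varphi\text{ is nonincreasing in }t,\qquad\bar\varphi(0)=0,\qquad Q_\chi(\omega_Y+dd^c\varphi)\le c_1\text{ weakly}.
\]
With the $L^1_{loc}$ topology on $\varphi$, this is a Polish space. The averages $\bar\varphi$ are convex in $x$, so they converge locally uniformly when $\varphi$ converges. By monotonicity each slice then converges in $L^1(Y)$. In particular $\mathsf S$ acts continuously on $\mathcal B$. A closed subset on which each $\bar\varphi(k)$, $k\in\mathbb Z$, is bounded is compact.

\begin{lem}\label{rec}
Let $(\psi,\varphi)\in\mathcal B$ and $u=\varphi-\kappa\psi$. Suppose that $\bar u(k)/k\to\lambda\ge0$ as $k\to+\infty$. Suppose also that the forward orbit of $(\psi,\varphi)$ visits each member of some neighbourhood base of $(\psi,\varphi)$ with a positive limiting frequency. Then $\liminf h_\psi(R)/R\ge K$.
\end{lem}
\begin{proof}
Put $\hat\varphi_t=\varphi(t,\cdot)-\bar\varphi(t)$. Subtracting $\lambda t$ from $\varphi$ and $u$ adds $\lambda\gamma\ge0$ to the current and does not change $\hat\varphi_t$. So we may assume that $\bar u(t)=o(t)$.

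Let $\nu_0$ be given by Lemma \ref{reg} for $\theta=\omega_Y+\kappa\,dd^c\psi$ and the constants $c_1<c_2$. Fix a small $\nu\in(0,\nu_0/4)$. By Siu's theorem \cite{Siu}, the set $Z$ where $\hat\varphi_0$ has Lelong number $\ge\nu$ is a proper analytic subset of $Y$. Take $U$ and $v$ from Lemma \ref{nearZ}, and an open set $U_0$ with $Z\subset U_0\Subset U$.

By (C4) and the recurrence hypothesis, there is a set of integers $k$ of positive density for which
\[
\sup_{B(y,r)}\hat\varphi_k\ge\nu\log r-C\qquad(y\notin U_0,\ r\le1).
\]
As $R\to\infty$, every $t\in[-1,R+1]$ is followed within distance $o(R)$ by such a $k$. Monotonicity of $\varphi$ gives $u(t,\cdot)\ge\hat\varphi_k-o(R)$. Put $r=e^{-R}$. Then on $[-1,R+1]\times Y$,
\[
u^1\le o(R),\qquad\text{and}\qquad u^r\ge-\nu R-o(R)\ \text{ where }y\notin U_0 .
\]

For large $R$, Lemma \ref{reg} applies to the compact set
\[
\mathcal K=\{-1\le t\le R+1,\ u^r\ge-3\nu R\}
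\]
and gives a smooth function $u'$. Where $y\notin U_0$ we have $u'\ge-\nu R-o(R)$. At boundary points of $\mathcal K$ with $-1<t<R+1$ we have $u^{r/2}\le-3\nu R$, so $u'\le-3\nu R+1$. We can therefore define a smooth function $\tilde u$ on $(-1,R+1)\times Y$ by
\[
\tilde u=\begin{cases}u'&\text{where }y\notin U_0,\\
\rmax(u',v-2\nu R)&\text{on }\mathcal K\cap\{y\in U_0\},\\
v-2\nu R&\text{off }\mathcal K .\end{cases}
\]
It satisfies $|\tilde u|\le3\nu R$ and $Q_\chi(\theta+dd^c\tilde u)<c_2$.

Let $w=\kappa\psi+\tilde u-\uph$ and $A=4\nu R$, so that $|w-Kt|\le A$. Put
\[
w'=w-2A-8Ae^{t-R},\qquad k_0=KR-8A .
\]
Then $dd^cw'=dd^cw$. Moreover $w'\le-A$ at $t=0$, $w'\ge k_0+2A-K$ at $t=R-1$, and $w'\le k_0-A$ at $t=R$. So $\rmax(0,w')$ on $[0,R-1]$ and $\rmax(w',k_0)$ on $[R-1,R]$ fit together to give a profile. Its height is $k_0=(K-32\nu)R$. Since $\nu$ is arbitrary, the lemma follows.
\end{proof}

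\subsection{Proof of Proposition \ref{cyl}}
For each integer $T$ choose $\psi_T\in\mathcal A$ with $h_{\psi_T}(T)\le\inf_{\mathcal A}h_\psi(T)+1$. Let $\varphi_T$ be given by Lemma \ref{bulk}, normalized to have $\bar\varphi_T(0)=0$. Consider the probability measures
\[
\mathfrak m_T=\frac1T\sum_{j=0}^{T-1}\delta_{\mathsf S^j(\psi_T,\varphi_T)}\quad\text{on }\mathcal B .
\]
For each $k\in\mathbb Z$, the nonnegative function $\bar\varphi(k)-\bar\varphi(k+1)$ has $\mathfrak m_T$-integral
\[
\frac{\bar\varphi_T(k)-\bar\varphi_T(k+T)}{T}\le C(1+|k|).
\]
So the measures are tight. A subsequence converges to an $\mathsf S$-invariant probability measure $\mathfrak m$.

The function $\bar u(1)=\bar\varphi(1)-\kappa\bar\psi(1)$ on $\mathcal B$ is continuous and bounded above. Its $\mathfrak m_T$-integral is at least $-C/T$ by Lemma \ref{bulk}, so its $\mathfrak m$-integral is nonnegative. By Birkhoff's theorem, $\lambda=\lim\bar u(k)/k$ exists almost everywhere, and $\lambda\ge0$ on a set of positive measure. Birkhoff's theorem, applied to a countable base of open sets, also gives the recurrence hypothesis of Lemma \ref{rec} almost everywhere. Thus
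\begin{equation}\label{posm}
\liminf_{R\to\infty}h_\psi(R)/R\ge K\quad\text{on a set of positive $\mathfrak m$-measure.}
\end{equation}

On the other hand, splitting into residue classes modulo $R$ and using \eqref{super} gives $\sum_{j=0}^{T-R}h_{\mathsf S^j\psi}(R)\le R\,h_\psi(T)$. By lower semicontinuity, $\int h_\psi(R)\,d\mathfrak m\le\Lambda R$. Since $\liminf h_\psi(R)/R\ge\Lambda$ everywhere, Fatou's lemma shows that equality holds almost everywhere. With \eqref{posm} this gives $\Lambda\ge K$.

Fix a small $\delta>0$, and choose $R$ with $\inf_{\mathcal A}h_\psi(R)>(K-\delta)R$. By convexity a profile may be multiplied by any number in $[0,1]$. So every $\psi\in\mathcal A$ has a profile of length $R$ and height exactly $(K-\delta)R$. By compactness, finitely many functions suffice for all $\psi$. Concatenating them along the $\mathsf S^R$-orbit of the given potential, we obtain $W$ with
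\[
W-(K-\delta)t\in C_b^\infty,\qquad Q_\chi(\uo+dd^cW)<c_2 .
\]
Put $u=\uph+W+\delta t-\kappa\psi\in C_b^\infty$. Since $\uo+dd^cW\ge\chi/c_2$,
\[
\omega_Y+dd^c(\kappa\psi+u)=\uo+dd^cW-\delta\gamma\ge(1-C\delta)(\uo+dd^cW),
\]
with $C$ independent of $\delta$. For small $\delta$ we get $Q\le c_2/(1-C\delta)<c$. \qed

\section{Openness of the continuity path}
In Sections 5--7 the divisor $D$ is smooth and $c=\mu(X)$. We write $x=\sum x_i$ and $t=\log x$. In Sections 5 and 6 we assume condition (ii) of Theorem \ref{A}, and $\uo=\omega_X+dd^c\uph$ is the subsolution it provides. We use the path of \cite{CX} without its zeroth order term:
\begin{equation}\label{path}
\begin{gathered}
c\,\omega^n=n\chi_s\wedge\omega^{n-1},\qquad\omega=\uo+dd^cu\in\PM_\alpha,\\
\chi_s=s\chi+(1-s)\tfrac cn\uo,\qquad s\in[0,1].
\end{gathered}
\end{equation}
At $s=0$ the function $u=0$ is a solution. There is $\delta>0$ with $P_{\chi_s}(\uo)\le c-\delta$ for all $s$.

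At a solution, the linearized operator is $Lv=dd^cv\wedge\Xi/\uo^n$, where $\Xi=n(c\omega^{n-1}-(n-1)\chi_s\wedge\omega^{n-2})$ is closed and uniformly positive. Openness follows from the implicit function theorem, Schauder estimates and the next proposition.

\begin{prop}\label{open}
For $0<a<1$, the operator $L$ is an isomorphism from $\{v:dv\in C_b^{1,a}\}/\R$ onto $\{f\in C_b^{0,a}:\int_Mf\uo^n=0\}$.
\end{prop}
\begin{proof}
Injectivity follows by integration by parts. We claim that if $v$ is bounded and $|Lv|\le1$, then $|dv|\le C$, with $C$ independent of $\sup|v|$.

We have $Lt\le-C^{-1}$ for $t\ge t_0$. On one end, let $v^+(t)$ and $v^-(t)$ be the maximum and minimum of $v$ on a level set of $t$. The maximum principle for $\pm v-Ct$ gives
\[
v^+(t')\le v^+(t)+C(t'-t),\qquad v^-(t')\ge v^-(t)-C(t'-t)\qquad(t'\ge t\ge t_0).
\]
The level sets are connected and have bounded diameter. Apply Harnack's inequality to $v^+(t)+2C-v$ between the levels $t$ and $t+2$. This gives a uniform $H>1$ with
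\[
v^+(t)-v^-(t+1)\le H\big(v^+(t)-v^+(t+1)\big)+C .
\]
Hence $(v^+-v^-)(t+1)\le(1-H^{-1})(v^+-v^-)(t)+C$. Harnack's inequality for $\max_{\{t\le t_0\}}v+2C-v$ on the connected set $\{t<t_0+2\}$ bounds the oscillation on $\{t\le t_0+1\}$. So the oscillation of $v$ on unit balls is uniformly bounded, and interior estimates prove the claim.

Given $f$, solve $Lv_\epsilon-\epsilon v_\epsilon=f$ in $C_b^{2,a}$ by exhaustion, with $|\epsilon v_\epsilon|\le\sup|f|$. By the claim, $dv_\epsilon$ is uniformly bounded. After subtracting constants, a subsequence converges locally to a function $v$ with $dv\in C_b^{1,a}$ and $Lv=f+\mathrm{const}$. Integration shows that the constant is zero.
\end{proof}

\section{Closedness of the continuity path}
\begin{prop}\label{closed}
Solutions of \eqref{path} with $\int_Mu\,\uo^n=0$ are bounded in $C_b^\infty$, uniformly in $s$.
\end{prop}
\begin{proof}
\emph{Integral estimates.} Put $\mathcal D=c\uo^n-n\chi\wedge\uo^{n-1}$ and $\omega_a=\uo+a\,dd^cu$. The equation reads
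\[
dd^cu\wedge\Theta=-s\mathcal D,\qquad\Theta=n\int_0^1\big(c\omega_a^{n-1}-(n-1)\chi_s\wedge\omega_a^{n-2}\big)da .
\]
By convexity $P_{\chi_s}(\omega_a)\le c-(1-a)\delta$. So $\Theta$ is uniformly comparable to $\sum_j\omega^j\wedge\uo^{n-1-j}$. The Poincar\'e inequality gives
\[
\int du\wedge d^cu\wedge\Theta=s\int u\,\mathcal D\le C\|u\|_{L^2}\le C\Big(\int du\wedge d^cu\wedge\Theta\Big)^{1/2}.
\]
Thus $\|u\|_{L^2}$ and all the integrals $\int du\wedge d^cu\wedge\omega^j\wedge\uo^{n-1-j}$ are bounded. Integration by parts then bounds $\int\sqrt{1+u^2}\,\omega^j\wedge\uo^{n-j}$, by induction on $j$. Hence $\int(1+|u|)\uo\wedge\Theta\le C$.

By (ii) and Lemma \ref{flux}, $\int\eta_\ell\mathcal D=O(1)$. So \eqref{flux0} gives, on each end and for all large $\ell$,
\begin{equation}\label{shell}
\Big|\int u\,\sigma_\ell\wedge\Theta\Big|\le C,\qquad C^{-1}\le\int\sigma_\ell\wedge\Theta\le C .
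\end{equation}
Here the lower bound holds because $\sigma_\ell\wedge\Theta\ge C^{-1}\ell\,\uo^n$ on the middle half of $A_\ell$.

The shells have bounded diameter and $du$ is bounded, so \eqref{shell} shows that $u$ is bounded. Put $b=-\inf u\ge0$. By \eqref{shell}, the mean of $u+b$ on the middle half of $A_\ell$ is at most $C(1+b)$. We have $\Delta_{\uo}u\ge-n$. The submean inequality in quasi coordinates, with the $L^2$ bound on the compact part, gives
\begin{equation}\label{upper}
u\le C(1+b).
\end{equation}

\emph{Second order estimate.} We follow \cite{SW}. Let $\tilde\Delta$ be the linearization of $-\tr_\omega\chi_s$. Weinkove's computation (\cite{W}; see also \cite[Section 2]{GC}) gives $\tilde\Delta\log\tr_{\chi_s}\omega\ge-C$. Take a $\uo$-unitary frame in which $\omega$ is diagonal with largest eigenvalue $\lambda_1$, and let $\mu_j$ be the diagonal entries of $\chi_s$. Since $\sum\mu_j/\lambda_j=c$,
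\[
-\tilde\Delta u=c+\sum_j\mu_j(\lambda_j^{-2}-2\lambda_j^{-1})\ge c-\sum_{j>1}\mu_j-\frac{2\mu_1}{\lambda_1}\ge\delta-\frac C{\lambda_1}.
\]
The Omori--Yau principle for $\log\tr_{\chi_s}\omega-Au$, with $A$ large, gives
\begin{equation}\label{C2}
\tr_{\uo}\omega\le Ce^{A(u+b)} .
\end{equation}

\emph{The bound on $b$.} By \eqref{C2}, the nonnegative function $1-e^{-A(u+b)}$ has Laplacian at most $C$. Apply the weak Harnack inequality on a small ball about a point $y$ where $u$ is close to its infimum. It shows that $u\le-b+C$ on a set of measure at least $C^{-1}$ in the quasi coordinate centred at $y$.

Suppose that $b_j\to\infty$ for a sequence of solutions $u_j$, with corresponding points $y_j$. By the $L^2$ bound, we may assume that $y_j$ tends to some $D_i$. Use the local coordinates $x+\sqrt{-1}\vartheta=-2\log z_n/x_i(y_j)$ and $z_1,\dots,z_{n-1}$. Their transition maps converge to those of $\HH\times D_i$, and their periods in $\vartheta$ tend to zero.

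The functions $u_j/b_j$ are uniformly bounded by \eqref{upper}, and $dd^c(u_j/b_j)\ge-\uo/b_j$. A subsequence therefore converges in $L^1_{loc}$ to a bounded psh function $v\ge-1$ on $\HH\times D_i$, independent of $\vartheta$. It is constant on the compact slices, and nonincreasing in $x$ by \eqref{mono}. It equals $-1$ on a set of positive measure. So $v=-1$ for all large $x$.

By Hartogs' lemma, $u_j\le-b_j/2$ on $A_\ell$ for large $j$, where $\ell$ is a fixed large multiple of $x_i(y_j)$. This contradicts \eqref{shell}. Thus $b\le C$. Now \eqref{upper}, \eqref{C2} and the Evans--Krylov and Schauder estimates finish the proof.
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection{Equivalence of (i) and (ii), and uniqueness}
Sections 5 and 6 prove that (ii) implies (i). Conversely, a solution is uniformly equivalent to $\chi$, so it is a strict subsolution. Lemma \ref{flux} gives the boundedness in (ii).

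If two solutions differ by $dd^cu$, then $dd^cu\wedge\Theta=0$ with $\Theta$ as in Section 6, and $\Theta>0$. So $\int du\wedge d^cu\wedge\Theta=0$, and $u$ is constant.

\subsection{(ii) implies (iii)}
Both $\uph$ and $\psi$ are comparable to $-t$ near $D_i$, by Lemma \ref{flux}. So $\mu(D_i)<c$. Let $P_\chi(\uo)\le c-2\delta$, and let $V$ be irreducible of dimension $p<n$.

If $V\not\subset D$, integrate $(c-2\delta)\uo^p\ge p\chi\wedge\uo^{p-1}$ over $V$. On a log resolution of $(V,V\cap D)$, the forms and the differentials of their potentials are bounded for a Poincar\'e type metric. So the integrals are the intersection numbers, and $\mu(V)<c$.

If $V\subsetneq D_i$, pass to the model of Section \ref{model}, where $P\le c-\delta$ for large $t$. Since $p+1<n$, the left side of \eqref{push} is nonnegative for $c'=c-\delta$. By \eqref{mono} and (ii), the function
\[
\Big(\frac{c-\delta-\mu(V)}{c-\mu(D_i)}-1\Big)\bar\psi
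\]
is bounded above as $t\to\infty$. Since $\bar\psi\to-\infty$, we get $\mu(V)\le\mu(D_i)-\delta$. This proves (iii).

\subsection{(iii) implies (ii)}
Put $\kappa_i=1/(c-\mu(D_i))>0$. By (C1) there is a metric in $\alpha|_{D_i}$ for which the trace of $\chi_X|_{D_i}$ is $c-1/\kappa_i$. Proposition \ref{cyl}(b) and Section \ref{model} then give a function $\varphi_e$ on $\{x\ge x_0\}$, for some $x_0$, with
\[
\sup P_\chi(\omega_X+dd^c\varphi_e)<c,\qquad\varphi_e-\kappa_i\psi\in C_b^\infty\ \text{ near }D_i .
\]
It remains to extend this subsolution to the interior.

\begin{lem}\label{int}
There are $c'<c$ and an $\omega_X$-psh function $\varphi_*\le0$, with zero Lelong numbers on $X$, such that $P_\chi(\omega_X+dd^c\varphi_*)\le c'$ weakly on $M$.
\end{lem}
\begin{proof}
We adapt the argument of \cite{CS}. Let $\varphi$ be a Poincar\'e type potential with $\sup\varphi=0$, and put $I=\int(-\varphi)\omega_\varphi^n$. Approximating $\varphi$ by the smooth potentials $\rmax(\varphi,-j)$, we see that (C3) still gives $\mathcal J(\varphi)\ge\delta I-C$.

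For any $A>0$ and large $\lambda$, the function $\phi=-A\log(\lambda+x)$ is a Poincar\'e type potential for $\omega_X$ \cite[Lemma 1.1]{A1}. Integration by parts gives $\int(\varphi-\phi)(\omega_\varphi^n-\omega_\phi^n)\le0$. Hence $\int(-\phi)\omega_\varphi^n\le I+C_A$. Since $|\psi|\le C(1+t)$, a large $A$ gives $\int\psi\,\omega_\varphi^n\ge-\delta I/4-C$.

Let $\mathcal E$ be the functional with differential $\omega_\varphi^n$ and $\mathcal E(0)=0$, so that $\mathcal E\ge-I$. Put $c'=c-\epsilon\beta^n/\alpha^n$ and
\[
\mathcal J_\epsilon(\varphi)=\mathcal J(\varphi)+\int_M\psi\,\omega_\varphi^n-\epsilon\int_M\varphi\,\chi^n+(c-c')\mathcal E(\varphi).
\]
This functional has differential $(F_\epsilon(\omega_\varphi)-c')\omega_\varphi^n$ and is unchanged by adding constants to $\varphi$. For small $\epsilon>0$ we have $\mathcal J_\epsilon\ge\delta I/2-C$.

Run the flow of Lemma \ref{flow} with $\zeta=0$, starting from a fixed element of $\PM_\alpha$ and taking $\epsilon$ small enough. Then
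\[
\frac d{d\tau}\mathcal J_\epsilon=-\int_M(F_\epsilon-c')^2\omega_\varphi^n,\qquad\omega_\varphi\ge\chi/C,\qquad P\le F_\epsilon .
\]
So $I$ stays bounded, and $F_\epsilon\to c'$ in $L^2(\chi^n)$ along a sequence of times. Let $\varphi_*$ be an $L^1$ limit of the normalized potentials along this sequence. It satisfies $P\le c'$ weakly. It has finite energy, so its Lelong numbers vanish \cite{GZ}.
\end{proof}

We have $\chi\le Ce^x\omega_X$. So for large $\ell$, the $\chi$-ball of radius $r=e^{-\ell}$ about a point of $\{x\le\ell\}$ contains the $\omega_X$-ball of radius $e^{-2\ell}$. By (C4), $\varphi_*^r\ge-o(\ell)$ on $\{x\le\ell\}$. Fix $c''\in(c',c)$. For large $\ell$, Lemma \ref{reg} gives a smooth function $\tilde\varphi$ near $\{x\le\ell\}$ with
\[
|\tilde\varphi|=o(\ell),\qquad P_\chi(\omega_X+dd^c\tilde\varphi)<c''.
\]
The form $dd^cx$ is bounded by a multiple of $\chi$. So there is $\delta>0$, independent of $\ell$, such that $\tilde\varphi-\delta x$ is also a strict subsolution.

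For large $\ell$, the function $\tilde\varphi-\delta x$ exceeds $\varphi_e-\delta\ell/2$ by more than $2$ on $\{x=x_0\}$. The opposite holds on $\{x=\ell\}$, where $\varphi_e=O(\log\ell)$. Define $\uph$ to be $\tilde\varphi-\delta x$ for $x\le x_0$, to be $\varphi_e-\delta\ell/2$ for $x\ge\ell$, and to be the regularized maximum of the two in between. This potential satisfies (ii). \qed

\section{The J-equation at a normal crossing}
We now prove Theorem \ref{B}. By (C1) we may assume that $P_{\chi_X}(\omega_X)<c$. Given $\epsilon,A>0$, make the $|s_i|$ so small that
\[
\chi_0\le(1+\epsilon)\chi_X+\sum\gamma_i,\qquad
\uo:=\omega_X-A\,dd^c\sum t_i\ge(1-\epsilon)\omega_X+A\sum\gamma_i .
\]
Then $P_{\chi_0}(\uo)\le\frac{1+\epsilon}{1-\epsilon}\max P_{\chi_X}(\omega_X)+C/A$. This is less than $c$ for suitable $\epsilon$ and $A$. So $\uo$ is a strict subsolution for $\chi_0$ and for all uniformly close metrics.

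\begin{rem}
For smooth $D$ too, \eqref{asym} cannot simply be dropped. Let $X=\mathbb P^2\times\mathbb P^1$, let $D$ be smooth of bidegree $(1,1)$, and let $\alpha,\beta$ have bidegrees $(4,1)$ and $(1,1)$. Then $X$ is J-stable, so $\chi_0$ has a strict subsolution. But $\mu(D)=3/4$, while the exceptional curve of $D\to\mathbb P^2$ has $\mu=1$. By Theorem \ref{A} there is no solution for any $\chi$.
\end{rem}

\subsection{Construction of the metric}
Put
\[
c_\Sigma=c-\mu(\Sigma),\qquad\lambda_i=\frac{c_\Sigma}{c-\mu(D_i)}-1\quad(i=1,2).
\]
Stability gives $c_\Sigma>0$ and $\lambda_1>0$, and \eqref{unbal} says that $\lambda_1\ne1$. We treat the case $\lambda_1>1$. If $\lambda_1<1$, exchange $y_1$ and $y_2$ in the definitions of $z$ and $g$ below, and replace $\lambda_1^{-2}$ by $\lambda_1^2$ as the value of $z$ at $b^*$.

Let $\Gamma$ be the open positive quadrant, with coordinates $\tau=(\tau_1,\tau_2)$. Let $V_0$ be the function on $\partial\Gamma$ equal to $\lambda_i\tau_i$ on the $\tau_i$-axis. Fix $\xi=(1,\xi_2)\in\Gamma$, and write $y=\xi-\tau$ and $z=y_1/y_2$. If $\xi_2$ is small, the function
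\[
\mathcal V(b)=V_0(b)+2\sqrt{(\xi_1-b_1)(\xi_2-b_2)},\qquad b\in\partial\Gamma,\ b_i\le\xi_i,
\]
has a unique maximum point $b^*=(1-\xi_2/\lambda_1^2,0)$. Indeed, it is strictly concave on the first axis, with maximum $\lambda_1+\xi_2/\lambda_1$, and it is $O(\sqrt{\xi_2})$ on the second. At $b^*$ we have $z=\lambda_1^{-2}$. Fix $z_1\in(\lambda_1^{-2},1)$.

Choose $G\in C_c^\infty(\R)$ with $G=0$ on $[z_1,\infty)$ and $G''<0$ on $[0,z_1)$. Let $g$ be $-y_2G(z)$ for $y_2>0$ and $0$ for $y_2\le0$, multiplied by a cutoff which equals $1$ near $\xi$ and has compact support in $\Gamma$. Then $g$ is Lipschitz, smooth away from $\xi$, and homogeneous of degree one in $y$ near $\xi$.

Let $T_j=2^{2^j}$, and let $\zeta\in C_c^\infty(\R^2)$ equal $1$ near $0$. With $\mathbf t=(t_1,t_2)$, define near $\Sigma$
\[
\psi_1=-\sum_{j\ge j_0}T_j\,g(\mathbf t/T_j)\big(1-\zeta(\mathbf t-T_j\xi)\big).
\]
For large $j_0$ the terms have disjoint supports, and we extend $\psi_1$ by zero to $M$. By homogeneity, $d\psi_1\in C_b^\infty$. Let $\chi=\chi_0+\delta\,dd^c\psi_1$, and put
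\[
\Psi=\tau_1+\tau_2+\delta g,\qquad f=\Psi_1\Psi_2=1+O(\delta).
\]
Subscripts on $\Psi$, and on $U,V,\phi$ below, denote partial derivatives in $\tau$. Near $\xi$, in the region $y_1,y_2>0$, the function $f$ depends only on $z$:
\[
f=(1+\delta G')\big(1+\delta(G-zG')\big),\qquad f'(z)=\delta G''(z)\big(1-z+O(\delta)\big).
\]
So for small $\delta$,
\begin{equation}\label{fmono}
f'<0\ \text{ on }(0,z_1),\qquad f=1\ \text{ on }[z_1,\infty).
\end{equation}

\subsection{The limiting equation}
Suppose that $\omega=\omega_X+dd^c\varphi\in\PM_\alpha$ solves \eqref{J} for this $\chi$. Near $\Sigma$ the fibres of $\mathbf t$ have bounded diameter, and $d\varphi$ is bounded. So along a subsequence
\[
-\varphi/T_j=U(\mathbf t/T_j)+o(1),
\]
locally uniformly in $\mathbf t/T_j$, where $U$ is Lipschitz on $\overline\Gamma$. By Lemma \ref{flux}, $U=\tau_i/(c-\mu(D_i))$ on the $\tau_i$-axis. Hence $V=c_\Sigma U-\Psi$ has boundary values $V_0$.

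\begin{lem}\label{HJ}
We have $V_1,V_2\in[C^{-1},C]$ almost everywhere. On $\Gamma\setminus\{\xi\}$, the function $-V$ is a viscosity solution of
\[
H(\tau,q):=\log f(\tau)-\log(-q_1)-\log(-q_2)=0 .
\]
\end{lem}
\begin{proof}
We use perturbed test functions \cite{E}. By (C1) there is $\phi_\Sigma\in C^\infty(X)$ such that $\omega_\Sigma=(\omega_X+dd^c\phi_\Sigma)|_\Sigma$ solves the J-equation on $\Sigma$ for $\chi_X|_\Sigma$. For smooth $\phi(\tau)$ put $\Phi_j=-T_j\phi(\mathbf t/T_j)+\phi_\Sigma$. Along points with $\mathbf t/T_j\to\tau^0\in\Gamma\setminus\{\xi\}$, we have in quasi coordinates
\[
\omega_X+dd^c\Phi_j=\omega_\Sigma+\sum_{i=1}^2\phi_i(\tau^0)\gamma_i+o(1),\qquad
\chi=\chi_X|_\Sigma+\sum_{i=1}^2\Psi_i(\tau^0)\gamma_i+o(1).
\]

Suppose that $U-\phi$ has a strict local minimum at $\tau^0$. Then $\varphi-\Phi_j$ has local maxima along such a sequence of points, and there $\chi/c\le\omega\le\omega_X+dd^c\Phi_j$. Therefore $\phi_i>0$ and $\sum\Psi_i/\phi_i\le c_\Sigma$. In view of the identity
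\[
(c_\Sigma\phi_1-\Psi_1)(c_\Sigma\phi_2-\Psi_2)-f=c_\Sigma\phi_1\phi_2\Big(c_\Sigma-\sum\Psi_i/\phi_i\Big),
\]
the gradient $p$ of any function touching $V$ from below satisfies $p_i>0$ and $p_1p_2\ge f$. Since $V$ is Lipschitz, this gives $\nabla V\in[C^{-1},C]^2$ almost everywhere.

The gradients of functions touching $V$ from above then lie in the same square. Repeating the argument at local minima of $\varphi-\Phi_j$ gives $p_1p_2\le f$ for these.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
The Hamiltonian $H$ is smooth and strictly convex in $q$ on the relevant square. It can be modified elsewhere to be superlinear. So every point of $\Gamma\setminus\{\xi\}$ is the end point of a backward characteristic, whose momentum is a limit of gradients of the solution, and which continues until it leaves the domain \cite[Chapters 5 and 6]{CaS}. In the variables $y=\xi-\tau$ and $p=-q$, after a change of parameter, backward characteristics satisfy
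\begin{equation}\label{char}
\dot y=(p_2,p_1),\qquad\dot p=\nabla_yf,\qquad p_1p_2=f,\qquad\dot V=-2f,
\end{equation}
with $p\in[C^{-1},C]^2$.

Start such a curve at $y=(\epsilon,\epsilon)$ and let $\epsilon\to0$. We obtain a curve $y(s)$ with $y(0)=0$ and $s/C\le y_i(s)\le Cs$. It solves \eqref{char} for $s>0$ and ends at some $b\in\partial\Gamma$. Put $\mathcal L=y_1p_1-y_2p_2$, which tends to $0$ as $s\to0$. For small $s$,
\[
\dot{\mathcal L}=2zf'(z)\le0,\qquad\frac d{ds}\log z=-\frac{\mathcal L}{y_1y_2}\ge0 .
\]
So $z$ has a limit $z_0\in(0,\infty)$ as $s\to0$. If $z_0<z_1$, then \eqref{fmono} gives $\mathcal L\le-s/C$. Then $\frac d{ds}\log z\ge1/(Cs)$, which is impossible because $z$ has a finite positive limit.

Hence $z\ge z_1$ for small $s$. In the sector $\{z\ge z_1\}$ we have $f=1$ and $\nabla f=0$. So the whole curve is a straight segment in this sector, and \eqref{char} gives $V(\xi)=\mathcal V(b)$. The closed sector does not contain $b^*$. Therefore
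\[
V(\xi)\le\mathcal V(b^*)-\delta_0,
\]
where $\delta_0>0$ depends only on $\lambda_1,\lambda_2,\xi$ and $z_1$.

On the other hand, $V_1V_2=f\ge1-C\delta$ almost everywhere, with $C$ depending only on $g$. Integrate along almost every segment parallel to $[b^*,\xi]$ and use the arithmetic--geometric mean inequality. By continuity of $V$,
\[
V(\xi)\ge\mathcal V(b^*)-C\delta .
\]
For small $\delta$ these two bounds contradict each other. So no solution exists. \qed

\end{document}
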